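\documentclass[preprint,3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\begin{document}
\begin{frontmatter}
\title{Sharp Convergence Rates for the Higher-order Scattering Transform of Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Sheu and Wu showed that the normalized quadratic scattering transform of a Gaussian process, of any depth, is within $O(2^{-j/2})$ of a chi-square law in total variation, where $j$ is the last scale. They require a spectral exponent $\gamma$ to be at least $1$. We find the exact rate and its constant. The rate is $2^{-j}$ for $\gamma>3/4$, $j2^{-j}$ for $\gamma=3/4$, $2^{-(4\gamma-2)j}$ for $1/2<\gamma<3/4$, and $j^{-2}$ for $\gamma=1/2$. For every network and generic inputs, the constant is positive, and the limit is not chi-square when $\gamma<1/2$. For Mallat's modulus nonlinearity, we prove convergence in total variation at every depth when $\gamma\ge1$, with an error $O(2^{-j})$ when the filters decay fast enough.
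\end{abstract}
\end{frontmatter}

\section{Introduction}

The scattering transform (ST) of Mallat \cite{Mallat} is a convolutional network whose filters are dilations of one wavelet $\psi$. With an activation $A$ and scales $j_{1:M}=(j_1,\ldots,j_M)$, it sends a signal $X$ to
\[
U[j_{1:M}]X=A\big(\cdots A(A(X\star\psi_{j_1})\star\psi_{j_2})\cdots\star\psi_{j_M}\big).
\]
The original choice is $A(x)=|x|$. The choice $A(x)=x^2$ gives the ST with the quadratic nonlinearity (STQN).

For random inputs, most results concern $M=2$. These include the scattering moments of \cite{Bruna}, the limit theorems of \cite{LSW1,LSW3}, and the Kolmogorov and Wasserstein bounds of \cite{Liu}. Central limit theorems for a related model, fully convolutional networks with time series input, appear in \cite{BMS}. Arbitrary depth was reached for STQN by Liu, Sheu and Wu \cite{LSW}. Suppose that near the origin $\hat\psi$ behaves like $|\lambda|^\alpha$ and the spectral density of the Gaussian process $X$ behaves like $|\lambda|^{\beta-1}$. Their Theorem 1 states that if $\gamma:=2\alpha+\beta\ge1$, then
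\begin{equation}\label{old}
\dTV\big(U[j_{1:M}]X(t)/\E U[j_{1:M}]X(t),\ \N^2\big)=O(2^{-j_M/2}),
\end{equation}
where $\N$ is standard normal. We know of no later improvement of \eqref{old}.

This leaves open the true rate, the range $\gamma<1$, and the modulus nonlinearity. Theorem \ref{T1} replaces \eqref{old} by an asymptotic equality that extends down to $\gamma=1/2$. Under the hypotheses of \cite{LSW} it doubles the exponent. Proposition \ref{P2} shows that the new rates cannot be improved for any wavelet, depth or inner scales, and Theorem \ref{T2} shows that $1/2$ is the true threshold. Theorem \ref{T3} treats the modulus at every depth.

The exponent doubles because an even activation does not see the first Edgeworth correction. The same symmetry gives the rate $1/n$ for smooth test functions of Pearson's statistic \cite{GPR}. Optimal rates on a single Wiener chaos are known from \cite{BBNP,NPopt}, where similar thresholds occur for quadratic variations. Edgeworth expansions in total variation were proved on one chaos in \cite{MPS} and on finite sums of chaoses in \cite{Man}. The latter could replace our Lemma \ref{Stein} in the quadratic case, where the main work is to find the cumulants and to show that the constants do not vanish. It does not apply to the modulus, whose chaos expansion is infinite. We therefore iterate Stein's equation, an idea going back to \cite{Barbour,RR}, in a form that needs only one Malliavin derivative. We also borrow the H\"older inequalities on graphs of \cite{AB,Gass}, and adapt Kato's inequality for measures \cite{BP} to Gaussian space.

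Section \ref{S2} fixes the setting and the tools, Section \ref{S3} states the results, and Section \ref{S4} contains the proofs. Table \ref{tab} collects the main notation.

\begin{table}[h]\centering
\begin{tabular}{ll}
\toprule
Symbol & Description\\ \midrule
$L$ & Last scale $2^{j_M}$\\
$Y$, $f$ & The process $X\star\psi_{j_1}$ and its spectral density\\
$Z$ & Input $U[j_{1:M-1}]X$ of the last layer\\
$T_L$, $\sigma_L^2$ & The variable $Z\star\psi_{j_M}(0)$ and its variance\\
$\lambda^+$ & Sum of the entries of a vector $\lambda$\\
$\kappa_k$, $H_k$ & The $k$-th cumulant and the $k$-th monic Hermite polynomial\\
\bottomrule
\end{tabular}
\caption{Notation}\label{tab}
\end{table}

\section{Preliminaries}\label{S2}

\subsection{Scattering transform}
Let $\psi\in L^1\cap L^2$ be real with $\int\psi=0$. Write $\psi_j=2^{-j}\psi(2^{-j}\cdot)$ and $\hat\psi(\lambda)=\int e^{-i\lambda t}\psi(t)dt$. Our two standing assumptions are those of \cite{LSW}.

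\begin{Assumption}\label{A1}
We have $\hat\psi\in L^1$ and $\hat\psi(\lambda)=C_{\hat\psi}(\lambda)|\lambda|^\alpha$, where $\alpha>0$ and $C_{\hat\psi}$ is bounded and continuous with $C_{\hat\psi}(0)>0$.
\end{Assumption}

Throughout, $M\ge2$ and $j_1,\ldots,j_{M-1}$ are fixed, and $L=2^{j_M}\to\infty$. Constants $C$ do not depend on $L$.

\subsection{Stationary Gaussian processes}

\begin{Assumption}\label{A2}
The process $X$ is real, stationary and Gaussian, with spectral density $C_X(\lambda)|\lambda|^{\beta-1}$, where $0<\beta<1$. The even function $C_X\ge0$ is bounded, continuous, and $O(|\lambda|^{-\beta-\epsilon})$ at infinity for some $\epsilon>0$.
\end{Assumption}

The centered process $Y=X\star\psi_{j_1}$ then has the spectral density
\begin{equation}\label{f}
f(\lambda)=c(\lambda)|\lambda|^{\gamma-1},\qquad \gamma=2\alpha+\beta,\qquad c(0)=2^{2\alpha j_1}C_{\hat\psi}(0)^2C_X(0).
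\end{equation}
Here $c$ is bounded and continuous, $f\in L^1$, and $f$ vanishes at infinity.

\begin{Remark}
Only these properties of $f$ are used. Hence the results also hold for fractional Brownian motion of index $H<\alpha$, with $\beta=-2H$. For $\alpha=1$, the condition $\gamma\ge1$ of \cite{LSW} excludes every $H>1/2$.
\end{Remark}

Put $Z=U[j_{1:M-1}]X\ge0$. We always assume $\E Z(0)>0$, since otherwise the output is zero and cannot be normalized. For real $\varphi$ with $\varphi,\hat\varphi\in L^1$, let
\[
T_L(\varphi)=\int\big(Z(-s)-\E Z(0)\big)L^{-1}\varphi(s/L)\,ds,\qquad T_L=T_L(\psi),\qquad \sigma_L^2=\E T_L^2 .
\]
Then $U[j_{1:M}]X(Lt)=A(T_L(\psi(t+\cdot)))$. For either activation, the quantity of interest is
\begin{equation}\label{D}
\mathcal D_L:=\dTV\Big(\frac{U[j_{1:M}]X(t)}{A(\sigma_L)},A(\N)\Big)
=\sup_{h}\big|\E h(T_L/\sigma_L)-\E h(\N)\big|,
\end{equation}
where $h$ runs over the \emph{even} Borel functions with values in $[0,1]$.

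\subsection{Wiener--It\^o integrals and Wiener chaos expansion}\label{S23}
In this subsection $A(x)=x^2$ and $p=2^{M-1}$. By induction on the depth,
\begin{equation}\label{mu}
Z(t)=\int_{\R^p}\prod_{i=1}^pY(t-s_i)\,\mu(ds)
\end{equation}
for a finite signed measure $\mu$ that does not depend on $X$. We take $\mu$ invariant under permutations. Let $I_n$ be the $n$-fold Wiener--It\^o integral in the spectral domain, so that $Y(t)=I_1(e^{it\lambda}\sqrt f)$. Wick's formula applied to \eqref{mu} gives
\begin{gather}
T_L(\varphi)=\sum_{n=2,4,\ldots,p}I_n\Big(\hat\varphi(L\lambda^+)\,a_n(\lambda)\prod_{i=1}^n\sqrt{f(\lambda_i)}\Big),\label{chaos}\\
a_n(\lambda)=\binom pn(p-n-1)!!\int_{\R^{(p-n)/2}}\hat\mu(\lambda,u_1,-u_1,u_2,-u_2,\ldots)\prod_i f(u_i)\,du ,\label{an}
\end{gather}
and $a_0=\E Z(0)$. Each $a_n$ is bounded, continuous and symmetric. The effect of long memory on the last layer is measured by the real number
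\[
b=c(0)\,a_2(0,0).
\]
Note that $a_2(0,0)$ is the coefficient of $z^2$ in $\E Z(0)$ when $Y$ is replaced by $Y+z$. It equals $1$ for $M=2$ and $4\int|\hat\psi_{j_2}|^2f$ for $M=3$.

A \emph{diagram} of order $k\ge2$ is a connected multigraph $\Gamma$ on $\{1,\ldots,k\}$, without loops, whose degrees $n_v$ are even and at most $p$. Orient its edges and give each edge $e$ a variable $\lambda_e$. Let $\lambda_v\in\R^{n_v}$ list the variables of the edges at $v$, with a minus sign for the outgoing ones. Set
\[
J_\Gamma=\int\prod_v a_{n_v}(\lambda_v)\hat\varphi(L\lambda_v^+)\prod_e f(\lambda_e)\,d\lambda .
\]

\begin{Lemma}[Diagram formula {\cite[Chapter 7]{PT}}]\label{diag}
We have $\kappa_k(T_L(\varphi))=\sum_\Gamma m_\Gamma J_\Gamma$. The sum is over the diagrams of order $k$, and $m_\Gamma\ge1$ counts the pairings of labelled half-edges that produce $\Gamma$. The weights of the cycles add up to $2^{k-1}(k-1)!$.
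\end{Lemma}

For $k=2$, the cycle is the double edge.

\subsection{Elements of Malliavin calculus and Stein's method}
We use the following facts from \cite{NP,Nualart}. Let $D$ be the Malliavin derivative and $P_s$ the Ornstein--Uhlenbeck semigroup. For centered $F\in\mathbb D^{1,2}$ put $v_F=\int_0^\infty e^{-s}P_sDF\,ds$. Then
\begin{equation}\label{ibp}
\E[FG]=\E\langle DG,v_F\rangle\quad(G\in\mathbb D^{1,2}),\qquad \|F\|_q\le C_q\|DF\|_q\quad(q\ge2),
\end{equation}
with $C_2=1$. For every $G\in\mathbb D^{1,2}$ we have $D|G|=\operatorname{sgn}(G)DG$. On a fixed finite sum of chaoses, all $L^q$ norms with $2\le q<\infty$ are equivalent.

The next lemma serves for both activations.

\begin{Lemma}\label{Stein}
Let $k\ge1$. Let $F$ and $G_w$ be random variables with moments of all orders, where $w$ runs over the binary words of length $|w|\le k$ and $G_\emptyset=1$. Assume that $\|G_w\|_2\le\eta$ for $|w|=k$. Assume also that for $|w|<k$,
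\begin{equation}\label{step}
\Big|\E\big[G_w(Fu(F)-u'(F))-G_{w0}u(F)-G_{w1}u'(F)\big]\Big|\le\eta\big(\|u(F)\|_4+\|u'(F)\|_4\big)
\end{equation}
whenever $u\in C^1$ and $u'$ has polynomial growth.

(a) With $C$ depending only on $k$ and a bound for $\|F\|_{8k}$,
\[
\sup_{|h|\le1}\Big|\E h(F)-\sum_{n=0}^{2k}\frac{\E H_n(F)}{n!}\,\E[h(\N)H_n(\N)]\Big|\le C\eta .
\]

(b) Fix $k\ge3$ and consider a sequence of such $F$, centered with variance one, and numbers $\varepsilon\downarrow0$. Suppose that $\eta=o(\varepsilon)$, $\kappa_3(F)^2/\varepsilon\to k_3^2$, $\kappa_4(F)/\varepsilon\to k_4$, and $\kappa_n(F)=o(\varepsilon)$ for each $n\ge5$. Then
\[
\frac{\dTV(F^2,\N^2)}{\varepsilon}\longrightarrow
\mathcal C(k_3,k_4):=\frac12\,\E\Big|\frac{k_4}{24}H_4(\N)+\frac{k_3^2}{72}H_6(\N)\Big| .
\]
\end{Lemma}

The constant $\mathcal C(k_3,k_4)$ is positive unless $k_3=k_4=0$.

\section{Main Results}\label{S3}

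\subsection{Exact Convergence Rate of STQNs}
Let $A(x)=x^2$. The $k$-th cumulant changes its order at $\gamma=1-1/k$. Define
\[
r_k=\begin{cases}L^{1-k},&\gamma>1-1/k,\\ L^{1-k}\log L,&\gamma=1-1/k,\\ L^{-k\gamma},&\gamma<1-1/k.\end{cases}
\]
For $\gamma>1-1/k$, define also
\begin{equation}\label{theta}
\theta_k=(2\pi)^{k-1}\sum_\Gamma m_\Gamma\int_{\{\lambda_v^+=0\text{ for all }v\}}\prod_va_{n_v}(\lambda_v)\prod_ef(\lambda_e),
\end{equation}
where the integration variables are those of the edges outside a spanning tree.

\begin{Proposition}\label{P1}
(a) For every $k\ge2$ and every diagram of order $k$, we have $J_\Gamma=O(r_k)$. Moreover, $\kappa_k(T_L(\varphi))/r_k$ converges to the finite limit
\[
\ell_k(\varphi)=\begin{cases}
\theta_k\int\varphi^k,&\gamma>1-1/k,\\[2pt]
2^k(k-1)!\,(2\pi)^{k-1}b^k\int\varphi^k,&\gamma=1-1/k,\\[2pt]
2^{k-1}(k-1)!\,b^k\int_{\R^k}\prod_{i=1}^k|u_i|^{\gamma-1}\hat\varphi(u_i-u_{i+1})\,du,&\gamma<1-1/k,
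\end{cases}
\]
where $u_{k+1}=u_1$.

(b) Write $\ell_k=\ell_k(\psi)$. Then $\ell_2>0$ if $\gamma>1/2$ or $b\ne0$. Also, $\ell_4>0$ if $\gamma\le3/4$ and $b\ne0$.
\end{Proposition}

Combining this with Lemma \ref{Stein} gives the first main result.

\begin{Theorem}\label{T1}
Let $A(x)=x^2$ and $M\ge2$, and let Assumptions \ref{A1} and \ref{A2} hold. Suppose that $\gamma>1/2$, or that $\gamma=1/2$ and $b\ne0$. With $L=2^{j_M}$, put
\[
\varepsilon_L=\frac{r_4}{r_2^2}=\begin{cases}
L^{-1},&\gamma>3/4,\\ L^{-1}\log L,&\gamma=3/4,\\ L^{2-4\gamma},&1/2<\gamma<3/4,\\ (\log L)^{-2},&\gamma=1/2.\end{cases}
\]
Then
\[
\lim_{j_M\to\infty}\ \frac1{\varepsilon_L}\,\dTV\Big(\frac{U[j_{1:M}]X(t)}{\sigma_L^2},\,\N^2\Big)=\mathcal C(k_3,k_4).
\]
Here $k_4=\ell_4/\ell_2^2$, while $k_3=\ell_3/\ell_2^{3/2}$ if $\gamma>3/4$ and $k_3=0$ otherwise.

Furthermore, the finite dimensional distributions of $\sigma_L^{-2}U[j_{1:M}]X(L\,\cdot)$ converge to those of $\mathcal G^2$, where $\mathcal G$ is the centered Gaussian process with covariance $\|\psi\|_2^{-2}\int\psi(t+s)\psi(t'+s)ds$.
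\end{Theorem}

\begin{Remark}
The argument in \cite{LSW} bounds $\mathcal D_L$ by $\dTV(T_L/\sigma_L,\N)$. When $k_3\neq0$, Lemma \ref{Stein}(a) shows that the latter is asymptotic to $|k_3|\,\E|H_3(\N)|/(12\sqrt L)$. So that argument cannot go beyond \eqref{old}.
\end{Remark}

The next proposition shows that the rates are attained by every network, and for all inputs after an arbitrarily small perturbation.

\begin{Proposition}\label{P2}
Fix $\psi$, $M$, $j_{1:M-1}$ and $\beta$. There is an even continuous function $C_*\ge0$, compactly supported away from $0$, with the following property. Take any $C_X$ as in Assumption \ref{A2}, with $C_X(0)>0$ if $\gamma\le3/4$, and replace it by $C_X+sC_*$. Then, for all but finitely many $s\ge0$,
\[
\E Z(0)>0,\qquad \theta_4\ne0\ \text{ if }\gamma>3/4,\qquad b\ne0\ \text{ if }\gamma\le3/4 .
\]
For these $s$ and $\gamma\ge1/2$, the limit in Theorem \ref{T1} is strictly positive.
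\end{Proposition}

For $M=2$ no perturbation is needed, because $\theta_4=48(2\pi)^3\int f^4$ and $b=c(0)$.

\subsection{Non-central Limit of STQNs}
For $\gamma<1/2$, define the Rosenblatt-type process
\[
R(t)=I_2\big(e^{it(u_1+u_2)}\hat\psi(u_1+u_2)|u_1u_2|^{(\gamma-1)/2}\big).
\]

\begin{Theorem}\label{T2}
Let $A(x)=x^2$, $M\ge2$, $\gamma<1/2$ and $b\ne0$. Then $\sigma_L^{-2}U[j_{1:M}]X(L\,\cdot)$ converges to $R^2/\E R(0)^2$ in finite dimensional distributions, and in total variation at each time. Consequently, $\mathcal D_L$ has a strictly positive limit.
\end{Theorem}

\subsection{The Modulus Nonlinearity}

\begin{Theorem}\label{T3}
Let $A(x)=|x|$ and $M\ge2$, and let Assumptions \ref{A1} and \ref{A2} hold with $\gamma\ge1$.

(a) The sequence $L\sigma_L^2$ has a finite positive limit, and $\mathcal D_L\to0$. The finite dimensional distributions of $\sigma_L^{-1}U[j_{1:M}]X(L\,\cdot)$ converge to those of $|\mathcal G|$.

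(b) Suppose in addition that $2\pi f=|\hat g|^2$ for a real $g\in L^2$, and that for some $K>5/2$,
\begin{equation}\label{decay}
\int_{|t|>m}|\psi|+\Big(\int_{|t|>m}g^2\Big)^{1/2}=O(m^{-K}),\qquad m\to\infty .
\end{equation}
Then the finite limits $k_n=\lim L^{n/2-1}\kappa_n(T_L/\sigma_L)$ exist for $n=3,4$, and
\[
\lim_{j_M\to\infty}2^{j_M}\,\dTV\Big(\frac{U[j_{1:M}]X(t)}{\sigma_L},\,|\N|\Big)=\mathcal C(k_3,k_4).
\]
\end{Theorem}

For example, let $\hat\psi(\lambda)=\lambda^4e^{-\lambda^2}$ and let $X$ be any fractional Brownian motion. Then $\hat g=\sqrt{2\pi f}$ gives $g(t)=O(|t|^{H-9/2})$, so \eqref{decay} holds with $K=4-H$.

\begin{Remark}
Some cases are not settled here. For STQN, we do not treat $b=0$ when $\gamma\le1/2$. We also do not decide whether the constant can vanish for exceptional inputs when $\gamma>3/4$. For the modulus, we do not treat $\gamma<1$, and we claim neither that the constant is positive nor that $K>5/2$ is necessary.
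\end{Remark}

\section{Proof}\label{S4}

\subsection{Proof of Lemma \ref{Stein}}
(a) Let $h$ be a polynomial or a bounded continuous function. The function
\[
u(x)=e^{x^2/2}\int_x^\infty\big(h(y)-\E h(\N)\big)e^{-y^2/2}dy
\]
solves $xu-u'=h-\E h(\N)$. Put $S_0h=u$ and $S_1h=u'$. Both operators map polynomials to polynomials without raising the degree. They preserve bounded continuous functions, with $\|S_ih\|_\infty\le4\|h\|_\infty$ \cite[Theorem 3.3.1]{NP}. Gaussian integration by parts gives
\begin{equation}\label{herm}
\E[S_ih(\N)H_n(\N)]=\frac{\E[h(\N)H_{n+1+i}(\N)]}{n+1+i},\qquad i=0,1 .
\end{equation}
By \eqref{step}, and up to the error allowed there,
\[
\E[G_wh(F)]=\E G_w\,\E h(\N)+\E[G_{w0}\,S_0h(F)]+\E[G_{w1}\,S_1h(F)] .
\]
Start from $w=\emptyset$ and apply this identity to each new term until $|w|=k$. The terms with $|w|=k$ are $O(\eta)$ by the Cauchy--Schwarz inequality. By \eqref{herm}, we obtain
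\[
\E h(F)=\sum_{n=0}^{2k}c_n\,\E[h(\N)H_n(\N)]+O(\eta),
\]
with coefficients $c_n$ independent of $h$. The error is uniform over continuous $h$ with $|h|\le1$ and over $h\in\{H_0,\ldots,H_{2k}\}$. The choice $h=H_n$ shows that $n!\,c_n=\E H_n(F)+O(\eta)$. This proves (a), because continuous functions determine the total variation norm of a finite signed measure.

(b) The hypotheses make every moment of $F$ bounded. As formal power series,
\[
\sum_{n\ge0}\frac{\E H_n(F)}{n!}z^n=\exp\Big(\sum_{n\ge3}\frac{\kappa_n(F)}{n!}z^n\Big).
\]
Coefficient by coefficient, the even part is $1+\varepsilon(k_4z^4/24+k_3^2z^6/72)+o(\varepsilon)$. For even $h$ the odd terms in (a) vanish. Hence, uniformly over even $h$ with $0\le h\le1$,
\[
\E h(F)-\E h(\N)=\varepsilon\,\E[h(\N)Q(\N)]+o(\varepsilon),\qquad Q=\frac{k_4}{24}H_4+\frac{k_3^2}{72}H_6 .
\]
Since $Q$ is even and $\E Q(\N)=0$, the supremum of $|\E[h(\N)Q(\N)]|$ is $\frac12\E|Q(\N)|$. \qed

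\subsection{Proof of Proposition \ref{P1}}\label{S42}
\emph{Step 1: two H\"older inequalities.}
Let $\mathcal F$ be a set of edges of $\Gamma$ without cycles. Choose a root in each component of this forest, counting isolated vertices as components. With the other variables fixed, the map from $(\lambda_e)_{e\in\mathcal F}$ to $(\lambda_v^+)_{v\text{ not a root}}$ is triangular with diagonal entries $\pm1$. Since $\hat\varphi\in L^1\cap L^\infty$, functions $g_e\ge0$ satisfy
\[
\int\prod_v|\hat\varphi(L\lambda_v^+)|\prod_{e\notin\mathcal F}g_e(\lambda_e)\,d\lambda\le CL^{-|\mathcal F|}\prod_{e\notin\mathcal F}\|g_e\|_1 .
\]
Now let $\mathcal F$ be random with law $\pi$, and suppose $x_e=\pi(e\in\mathcal F)<1$ for all $e$. We have
$\prod_eg_e=\prod_{\mathcal F}\big(\prod_{e\notin\mathcal F}g_e^{1/(1-x_e)}\big)^{\pi(\mathcal F)}$,
so H\"older's inequality yields
\begin{equation}\label{H1}
\int\prod_v|\hat\varphi(L\lambda_v^+)|\prod_eg_e(\lambda_e)\,d\lambda\le C\prod_eL^{-x_e}\|g_e\|_{1/(1-x_e)} .
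\end{equation}
For $\xi\in\R^k$ with $\xi^+=0$, the variables outside any spanning tree parametrize the affine space $\{\lambda_v^+=\xi_v\text{ for all }v\}$. By the Jacobian above, all trees induce the same measure on it. So, if $\mathcal F$ is a random spanning tree, the same argument gives
\begin{equation}\label{H2}
\int_{\{\lambda_v^+=\xi_v\}}\prod_eg_e(\lambda_e)\le\prod_e\|g_e\|_{1/(1-x_e)} .
\end{equation}

\emph{Step 2: choice of the tree.}
Take the uniform spanning tree. Then $\sum_ex_e=k-1$. By Kirchhoff's theorem, $x_e$ is the effective resistance between the ends of $e$ when all edges have unit resistance \cite[Chapters 2 and 4]{LP}. We claim that
\begin{equation}\label{res}
x_e\le1-1/k,\quad\text{with strict inequality for all $e$ unless $\Gamma$ is a cycle.}
\end{equation}
All degrees are even, so $e$ lies on a cycle of some length $n\le k$. Rayleigh's monotonicity principle gives $x_e\le1-1/n$. Suppose that $n=k$ and that $\Gamma$ has a further edge. The number $1/x_e$ is the least Dirichlet energy of a potential with values $0$ and $1$ at the ends of $e$. For the cycle alone, the minimizer is unique and takes $k$ distinct values. The further edge therefore raises the minimum strictly, which proves \eqref{res}.

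\emph{Step 3: the case $\gamma>1-1/k$.}
Let $\Phi(\xi)$ be the integral of $\prod_va_{n_v}\prod_ef$ over $\{\lambda_v^+=\xi_v\}$. Then
\begin{equation}\label{fibre}
J_\Gamma=L^{1-k}\int_{\{\xi^+=0\}}\Phi(\xi/L)\prod_v\hat\varphi(\xi_v)\,d\xi_1\cdots d\xi_{k-1}.
\end{equation}
In the present case $f\in L^1\cap L^k$, so $\Phi$ is bounded by \eqref{H2} and \eqref{res}. Approximate $f$ in $L^1\cap L^k$ by continuous functions with compact support. By \eqref{H2} again, $\Phi$ is a uniform limit of continuous functions. Dominated convergence and the identity $\int_{\{\xi^+=0\}}\prod_v\hat\varphi(\xi_v)=(2\pi)^{k-1}\int\varphi^k$ now give (a).

\emph{Step 4: for $\gamma\le1-1/k$, only cycles contribute.}
Write $f=f^<+f^>$, where $f^<=f1_{\{|\lambda|\le1/L\}}$. By \eqref{f}, we have $\|f^<\|_1\le CL^{-\gamma}$, and for $0\le x<1$,
\begin{equation}\label{norms}
L^{-x}\|f^>\|_{1/(1-x)}\le
\begin{cases}CL^{-\min(x,\gamma)},&x\ne\gamma,\\ CL^{-\gamma}(\log L)^{1-\gamma},&x=\gamma.\end{cases}
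\end{equation}
Expand $J_\Gamma$ according to this splitting. In each term, delete from the uniform spanning tree the edges that carry $f^<$, and apply \eqref{H1}. It follows that $|J_\Gamma|$ is at most a constant times the product over $e$ of the right side of \eqref{norms} at $x=x_e$.

Suppose that $\Gamma$ is not a cycle, so that $x^*=\max_ex_e<1-1/k$. If $\gamma>x^*$, the product is $O(L^{1-k})$. If $\gamma\le x^*$, then
\[
\sum_e\min(x_e,\gamma)\ge\gamma(k-1)/x^*>k\gamma .
\]
In both cases $J_\Gamma=o(r_k)$. For a cycle, we have
\begin{equation}\label{cycle}
J_\Gamma=\int_{\R^k}\prod_{i=1}^kf(\lambda_i)\,a_2(\lambda_i,-\lambda_{i+1})\,\hat\varphi(L(\lambda_i-\lambda_{i+1}))\,d\lambda .
\end{equation}

\emph{Step 5: cycles with $\gamma<1-1/k$.}
Substitute $\lambda=u/L$ in \eqref{cycle}. The integrand of $L^{k\gamma}J_\Gamma$ tends to $b^k\prod_i|u_i|^{\gamma-1}\hat\varphi(u_i-u_{i+1})$. It is dominated by $C\prod_i|u_i|^{\gamma-1}|\hat\varphi(u_i-u_{i+1})|$. Since $|u|^{\gamma-1}\in L^1+L^k$, this function is integrable by \eqref{H1} with $L=1$, used as in Step 4. Dominated convergence gives (a).

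\emph{Step 6: cycles with $\gamma=1-1/k$.}
By Step 4, the terms of \eqref{cycle} that contain a factor $f^<$ are $O(L^{1-k}(\log L)^{1-1/k})$. The remaining term has the form \eqref{fibre}, with $\Phi(\xi/L)$ replaced by
\[
\Phi_L(\xi)=\int_\R\prod_{i=1}^kf^>(\lambda+y_i/L)\,a_2(\lambda+y_i/L,-\lambda-y_{i+1}/L)\,d\lambda ,
\]
where $y_1=0$ and $y_i-y_{i+1}=\xi_i$. H\"older's inequality gives $|\Phi_L|\le C\|f^>\|_k^k\le C\log L$.

Fix $\xi$. For fixed $B$ and $\delta$, the regions $|\lambda|\le B/L$ and $|\lambda|\ge\delta$ contribute $O(1)$; for the first one, use $f^>\le CL^{1/k}$. On the remaining region, $|\lambda|$ times the integrand is uniformly as close to $b^k$ as we wish, once $B$ is large and $\delta$ is small. Hence $\Phi_L(\xi)/\log L\to2b^k$. Dominated convergence completes the proof of (a).

\emph{Step 7: positivity.}
Let $\gamma>1/2$. Every term of $\theta_2$ is nonnegative, and the double edge contributes $4\pi\int|a_2(u,-u)|^2f(u)^2du$. This is positive, because \eqref{an} gives
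\[
\int a_2(u,-u)f(u)\,du=\frac p2\,a_0=\frac p2\,\E Z(0)>0 .
\]
Now let $b\neq0$. The other assertions of (b) are immediate from the formulas, except that $\ell_4>0$ for $\gamma<3/4$. In that case the integral in $\ell_4$ equals $\iint|uv|^{\gamma-1}|q(u,v)|^2du\,dv$, where
\[
q(u,v)=\int\hat\psi(u-y)\overline{\hat\psi(v-y)}\,|y|^{\gamma-1}dy .
\]
The function $q$ is continuous and is positive on the diagonal. \qed

\subsection{Proof of Theorem \ref{T1}}
Let $F=T_L/\sigma_L$, $\varepsilon=\varepsilon_L$ and $\delta_n=r_n/r_2^{n/2}$. Proposition \ref{P1} gives $\kappa_n(F)/\delta_n\to\ell_n/\ell_2^{n/2}$. Let $n\ge3$ and let $L$ be large. If $\gamma\ge1-1/n$, then $\delta_n\le L^{1-n/2}\log L$. If $\gamma<1-1/n$, then $\delta_n\le\varepsilon^{n/4}$, because $L^{-4\gamma}\le r_4$. Since $\varepsilon\ge1/L$, we obtain
\begin{equation}\label{delta}
\delta_n\le C_n\varepsilon^{n/7}\quad(n\ge3),\qquad\delta_n=o(\varepsilon)\quad(n\ge5).
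\end{equation}
From the definitions, $\delta_3^2=\varepsilon$ for $\gamma>3/4$ and $\delta_3^2=o(\varepsilon)$ for $\gamma\le3/4$. So the cumulants satisfy the hypotheses of Lemma \ref{Stein}(b). It remains to construct the $G_w$.

Put $\partial G=\langle DG,v_F\rangle$. This operator obeys the product rule, and \eqref{ibp} gives
\[
\E[GFu(F)]=\E[(\partial G)u(F)]+\E[G(\partial F)u'(F)] .
\]
Thus the left side of \eqref{step} vanishes if we define
\[
G_{w0}=\partial G_w,\qquad G_{w1}=(\partial F-1)G_w .
\]
Let $Q_1=\partial F-1$, which is centered, and let $Q_n=\partial^nF$ for $n\ge2$. Each $G_w$ is a fixed linear combination of products $Q_{n_1}\cdots Q_{n_s}$ with $n_1+\cdots+n_s=|w|$.

By the product formula, $\partial$ turns a multiple integral into a linear combination of multiple integrals. Their kernels are contractions, over at least one variable, of the old symmetrized kernel with a kernel of $F$. Hence $\partial^nF$ is a fixed linear combination of multiple integrals, each of whose kernels consists of $n+1$ kernels of $F$ contracted along a connected graph.

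A kernel without free variables equals $\sigma_L^{-n-1}J_\Gamma$ for a diagram of order $n+1$. For any other kernel, the squared $L^2$ norm equals $\sigma_L^{-2n-2}J_\Gamma$. Here $\Gamma$ is the diagram of order $2n+2$ obtained by joining two copies along their free variables. Proposition \ref{P1} and \eqref{delta} therefore give
\[
\|Q_n\|_2\le C\big(\delta_{n+1}1_{\{n\ge2\}}+\delta_{2n+2}^{1/2}\big)\le C\varepsilon^{n/7}.
\]
By H\"older's inequality and the equivalence of norms, $\|G_w\|_2\le C\varepsilon^{|w|/7}$. Lemma \ref{Stein}(b) with $k=8$ proves the first assertion.

For the second, let $\varphi$ be a finite linear combination of translates of $\psi$. By Proposition \ref{P1} and \eqref{delta}, the variance of $T_L(\varphi)/\sigma_L$ tends to $\|\varphi\|_2^2/\|\psi\|_2^2$, and all higher cumulants tend to zero. The Cram\'er--Wold device and the continuous mapping theorem finish the proof. \qed

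\subsection{Proof of Proposition \ref{P2}}
We first run the network on the deterministic signal $y(t)=z+2\cos\omega t$ in place of $Y$. By Assumption \ref{A1}, we can fix $\omega>0$ so small that $\hat\psi_{j_i}(n\omega)\ne0$ for $1\le n\le p$ and $i<M$.

Let $V_1=y$ and $V_i=V_{i-1}^2\star\psi_{j_i}$. Write $V_i=\sum_lz^lV_i^{(l)}$ and $n_i=2^{i-1}$. The frequencies of $V_i^{(l)}$ have modulus at most $(n_i-l)\omega$. Since $\hat\psi(0)=0$, the function $V_i^{(0)}$ contains only the frequencies $\pm n_i\omega$. Let $A_i$ be its coefficient at $n_i\omega$, and let $B_i$ be the coefficient of $V_i^{(1)}$ at $(n_i-1)\omega$. Then $A_1=B_1=1$ and
\[
A_i=A_{i-1}^2\,\hat\psi_{j_i}(n_i\omega),\qquad B_i=2A_{i-1}B_{i-1}\,\hat\psi_{j_i}((n_i-1)\omega),
\]
so none of these numbers vanishes.

Let $V=V_{M-1}$. Then $V^2$ is the right side of \eqref{mu} with $y$ in place of $Y$. Take time averages, denoted by a bar, and compare the coefficients of $z^0$ and $z^2$. As $V^{(0)}$ and $V^{(2)}$ have no common frequency, we get
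\begin{equation}\label{tone}
\begin{aligned}
\binom p{p/2}\hat\mu(\omega,-\omega,\ldots,\omega,-\omega)&=\overline{(V^{(0)})^2}>0,\\
\binom p2\binom{p-2}{p/2-1}\hat\mu(0,0,\omega,-\omega,\ldots,\omega,-\omega)&=\overline{(V^{(1)})^2}>0 .
\end{aligned}
\end{equation}

Choose $C_*$ positive at $\pm\omega$ and supported within distance $\delta$ of these points. The perturbation replaces $f$ by $f+sf_*$, where $f_*=|\hat\psi_{j_1}|^2C_*|\lambda|^{\beta-1}$, and it does not change $c(0)$. By \eqref{an} and \eqref{theta}, each of $a_0$, $a_2(0,0)$ and (for $\gamma>3/4$) $\theta_4$ is the diagonal of a multilinear form in $f$. So each is a polynomial in $s$ whose top coefficient is its value at $f=f_*$.

These three values are real. Each is a sum of integrals of products of values of $\hat\mu$ against nonnegative measures, not all zero. For $\theta_4$, the constraint $\lambda_v^+=0$ forces half of the entries of $\lambda_v$ to lie near $\omega$ and half near $-\omega$, provided $p\delta<\omega$. By \eqref{tone} and the continuity and symmetry of $\hat\mu$, all integrands have positive real part when $\delta$ is small. Hence the three polynomials are nonzero and have finitely many roots. The last assertion follows from Proposition \ref{P1}, which gives $k_4\ne0$. \qed

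\subsection{Proof of Theorem \ref{T2}}
We use the scaling argument of Dobrushin and Major \cite{DM}. By Step 4 of Section \ref{S42} with $k=2$, the terms with $n\ge4$ in \eqref{chaos} have variance $o(L^{-2\gamma})$. Jointly in $\varphi$, the term $n=2$ multiplied by $L^\gamma$ has the law of
\[
I_2\Big(\hat\varphi(u_1+u_2)\,a_2(u_1/L,u_2/L)\sqrt{c(u_1/L)c(u_2/L)}\;|u_1u_2|^{(\gamma-1)/2}\Big).
\]
For $\varphi=\psi(t+\cdot)$, this tends to $bR(t)$ in $L^2$, by the domination in Step 5. The convergence of finite dimensional distributions follows.

By \cite[Theorem 3.1]{NPoly}, if a sequence in a fixed finite sum of chaoses converges in law to a limit with positive variance, then it converges in total variation. This applies to $T_L/\sigma_L$, and squaring does not increase the distance. Finally, $\kappa_4(bR(0))=\ell_4>0$. So $R(0)^2/\E R(0)^2$ has second moment greater than $3$, and its law differs from that of $\N^2$. \qed

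\subsection{Proof of Theorem \ref{T3}}
Represent $Y(t)=\int g(t-x)B(dx)$, where $B$ is a real white noise, and let $D$ refer to $B$. In (a), take $\hat g=\sqrt{2\pi f}$. In (b), take the given $g$. The Cauchy--Schwarz inequality on dyadic intervals then gives $\int_{|t|>r}|g|=O(r^{1/2-K})$. In both cases $\hat g$ is bounded and uniformly continuous.

\emph{Step 1: truncation.}
Fix a smooth function $\Lambda$ with $1_{[-1/2,1/2]}\le\Lambda\le1_{[-1,1]}$. Write $\Lambda(y)=\int e^{i\xi y}\Lambda^\vee(\xi)d\xi$. For $m\ge1$, multiply $g$ and $\psi_{j_2},\ldots,\psi_{j_{M-1}}$ by $\Lambda(M\cdot/m)$. Call the resulting kernel and processes $g_m$, $Y_m$ and $Z_m$. The index $m=\infty$ means no truncation. Constants below do not depend on $m$.

The variable $Z_m(t)$ depends only on the noise in $[t-m,t+m]$. The functions $\hat g_m$ are integrals of translates of $\hat g$ against $\Lambda^\vee$, so they are uniformly bounded and uniformly equicontinuous. Since the modulus is $1$-Lipschitz, there are numbers $0<e_m\to0$ with
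\begin{equation}\label{em}
\|Z(t)-Z_m(t)\|_q\le C_qe_m\qquad(q<\infty).
\end{equation}
Under \eqref{decay} we can take $e_m=m^{-K}$.

Let $\nu$ be the finite measure with density $|\psi_{j_2}|\star\cdots\star|\psi_{j_{M-1}}|$, or the unit mass at $0$ if $M=2$. In every layer, use $|G|=\operatorname{sgn}(G)G$ and $D|G|=\operatorname{sgn}(G)DG$. This produces random functions $\zeta_m$ with $|\zeta_m|\le1$ such that
\begin{equation}\label{euler}
Z_m(t)=\int Y_m(t-s)\zeta_m(t,s)\nu(ds),\qquad D_xZ_m(t)=\int g_m(t-s-x)\zeta_m(t,s)\nu(ds).
\end{equation}
In particular $\|DZ_m(t)\|\le C$. For $\phi\in L^1\cap L^2$, put $Z_m(\phi)=\int\phi(t)(Z_m(t)-\E Z_m(t))dt$. From \eqref{euler}, Plancherel's theorem and \eqref{ibp}, we get
\begin{equation}\label{lip}
\|DZ_m(\phi)\|+\|v_{Z_m(\phi)}\|\le C\|\phi\|_2\ \text{ a.s.},\qquad\|Z_m(\phi)\|_q\le C_q\|\phi\|_2 .
\end{equation}

\emph{Step 2: Kato's inequality.}
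For $\Phi\in\mathbb D^{1,2}$, define the seminorm
\[
[\Phi]=\sup\big\{|\E\langle D\Phi,DG\rangle|:\ G\in\mathbb D^{1,2},\ |G|\le1\big\}.
\]
We claim that $[\,|\Phi|\,]\le2[\Phi]$. For $\chi=\tanh(\cdot/\delta)$ and $|G|\le1$,
\[
\E[\chi(\Phi)\langle D\Phi,DG\rangle]=\E\langle D\Phi,D(\chi(\Phi)G)\rangle-\E[G\chi'(\Phi)\|D\Phi\|^2].
\]
The first term on the right is at most $[\Phi]$ in modulus. Since $\chi'\ge0$, the second is at most $\E\langle D\Phi,D\chi(\Phi)\rangle\le[\Phi]$ in modulus. Letting $\delta\to0$ proves the claim.

By \eqref{ibp}, $[Y_m(t)]\le\E|Y_m(t)|$. Induction over the layers now gives $[Z_m(t)]\le C$. Let $\Delta=Z(t)-Z_m(t)$, and test $[\Delta]\le C$ against the truncation of $\Delta$ at the levels $\pm\delta$. This gives $\E[\|D\Delta\|^21_{\{|\Delta|<\delta\}}]\le C\delta$. On the complementary event, use $\|D\Delta\|\le C$, \eqref{em} and Markov's inequality. With $\delta=e_m^{q/(q+1)}$, we obtain
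\begin{equation}\label{kato}
\E\|DZ(t)-DZ_m(t)\|^2\le C_q\,e_m^{q/(q+1)} .
\end{equation}

\emph{Step 3: the truncation error for averages.}
We show that there are $\eta_m\to0$ such that, for all $\phi$,
\begin{equation}\label{eta}
\|Z(\phi)-Z_m(\phi)\|_2\le\|DZ(\phi)-DZ_m(\phi)\|_2\le\eta_m\|\phi\|_2 .
\end{equation}
We also show that under \eqref{decay}, $\eta_m=O(m^{-K'})$ for some $K'>1$.

Split the integral $\int\phi(t)D_x(Z(t)-Z_m(t))dt$ with the weights $\Lambda((t-x)/r)$ and $1-\Lambda((t-x)/r)$. By the Cauchy--Schwarz inequality in $t$ and \eqref{kato}, the first part has norm at most $C_q\,r^{1/2}e_m^{q/(2q+2)}\|\phi\|_2$ in $L^2(\Omega\times\R)$.

In the second part, treat $Z$ and $Z_m$ separately. By \eqref{euler} and Plancherel's theorem, each has norm at most
\[
\|\phi\|_2\sup_{m\le\infty}\int\|\hat g_{m,s}\|_\infty\,\nu(ds),\qquad g_{m,s}(y)=\big(1-\Lambda((y+s)/r)\big)g_m(y).
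\]
Since $\int\Lambda^\vee=1$,
\[
\hat g_{m,s}(\lambda)=\int\big(\hat g_m(\lambda)-e^{i\xi s/r}\hat g_m(\lambda-\xi/r)\big)\Lambda^\vee(\xi)\,d\xi .
\]
By equicontinuity and dominated convergence, the supremum tends to $0$ as $r\to\infty$. Letting $r$ grow slowly with $m$ proves \eqref{eta}.

Under \eqref{decay}, we have $\|g_{m,s}\|_1=O(r^{1/2-K})$ for $|s|\le r/4$, and $\nu\{|s|>r/4\}=O(r^{-K})$. So the supremum is $O(r^{1/2-K})$. Taking $r=\sqrt m$ and $q$ large gives any $K'<K/2-1/4$. This bound exceeds $1$ because $K>5/2$.

\emph{Step 4: the variance.}
Let $\varphi\ne0$ be a finite linear combination of translates of $\psi$, and let $\phi_L=L^{-1/2}\varphi(-\cdot/L)$. Then $Z(\phi_L)=\sqrt L\,T_L(\varphi)$. For fixed $m<\infty$, the joint cumulant of $Z_m(0),Z_m(t_2),\ldots,Z_m(t_n)$ is bounded and has compact support in $(t_2,\ldots,t_n)$. If $\theta_{n,m}$ denotes its integral, then
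\begin{equation}\label{fixedm}
L^{n/2-1}\kappa_n(Z_m(\phi_L))\to\theta_{n,m}\int\varphi^n .
\end{equation}
By \eqref{eta}, the limit $\theta=\lim_m\theta_{2,m}$ exists, and $\operatorname{Var}Z(\phi_L)\to\theta\|\varphi\|_2^2$.

To see that $\theta>0$, let $\varrho$ be a smooth even probability density with compact support, and put $\Xi(t)=\int\varrho(t-x)B(dx)$. By \eqref{ibp},
\[
\operatorname{Cov}(Z_m(0),\Xi(t)^2)=\E\big[\Xi(t)\langle DZ_m(0),\varrho(t-\cdot)\rangle\big].
\]
Integrate in $t$ and use both identities in \eqref{euler}:
\begin{align*}
\int\operatorname{Cov}(Z_m(0),\Xi(t)^2)\,dt&=\E\int(Y_m\star\varrho\star\varrho)(-s)\,\zeta_m(0,s)\,\nu(ds)\\
&\ge\E Z_m(0)-C\|g_m\star\varrho\star\varrho-g_m\|_2 .
\end{align*}
Fix $\varrho$ so concentrated that the right side exceeds $\E Z(0)/2$ for all large $m$. The left side, multiplied by $\|\varphi\|_2^2$, is the limit in $L$ of the covariance of $Z_m(\phi_L)$ and $\int\phi_L\Xi^2$. The variance of the latter is bounded in $L$ and does not involve $m$. By the Cauchy--Schwarz inequality, $\theta_{2,m}$ stays away from $0$. Hence $\theta>0$.

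\emph{Step 5: blocks.}
Let $\phi=\phi_L/\|Z(\phi_L)\|_2$ and $F=Z(\phi)$. By \eqref{lip}, each moment of $F$ is bounded in $L$. For $1\le m\le L$ and $i\in\mathbb Z$, put
\[
F_i=Z_m(\phi1_{[im,(i+1)m)}),\qquad\tau_i=\langle DZ_m(\phi),v_{F_i}\rangle,\qquad\bar\tau_i=\tau_i-\E\tau_i .
\]
Both $DF_i$ and $v_{F_i}$ are supported in $[(i-1)m,(i+2)m]$ and depend only on the noise there. So $F_i$ and $\tau_i$ depend only on the noise in $[(i-3)m,(i+4)m]$. With $d_i=\|\phi1_{[(i-2)m,(i+3)m]}\|_2$, the bounds \eqref{lip} and \eqref{eta} give
\[
\|F_i\|_q\le C_qd_i,\qquad|\tau_i|\le Cd_i^2,\qquad\sum_i\E\tau_i=\operatorname{Var}Z_m(\phi)=1+O(\eta_m).
\]
Moreover, $\sum_id_i^2\le C$ and $d_i\le C\vartheta$, where $\vartheta=\sqrt{m/L}$.

Call two indices \emph{close} if they differ by at most $6$. A tuple of indices splits into \emph{clusters}, the connected components for this relation. Variables attached to different clusters are independent. If $n_1,\ldots,n_s\ge1$ have sum $n\ge2$, the inequality of arithmetic and geometric means gives
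\begin{equation}\label{cluster}
\sum_{(i_1,\ldots,i_s)\text{ one cluster}}d_{i_1}^{n_1}\cdots d_{i_s}^{n_s}\le C\sum_id_i^n\le C\vartheta^{n-2}.
\end{equation}

\emph{Step 6: construction of the $G_w$.}
A \emph{monomial} $P$ is a finite ordered product of factors of the form $F_i$, $\tau_i$ or $\bar\tau_i$. Let $I(P)$ be the set of indices close to some index of $P$, and let $F^P=\sum_{i\notin I(P)}F_i$. The function $v_{F^P}$ vanishes on the intervals whose noise determines $P$. Approximate $P$ by smooth functionals of that noise and apply \eqref{ibp}. No derivative falls on $P$, and we get
\[
\E[PF^Pu(F)]=\E[Pu'(F)\langle DF,v_{F^P}\rangle].
\]
By \eqref{lip} and \eqref{eta}, the following relations hold up to errors $O(\eta_m)$ in $L^2$:
\[
F\approx F^P+\sum_{i\in I(P)}F_i,\qquad
\langle DF,v_{F^P}\rangle-1\approx\sum_{i\in\mathbb Z}\bar\tau_i-\sum_{i\in I(P)}\tau_i .
\]
We therefore obtain $G_{w0}$ and $G_{w1}$ from $G_w$ by replacing each of its monomials $P$ by
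\[
P\sum_{i\in I(P)}F_i\qquad\text{and}\qquad P\Big(\sum_{i\in\mathbb Z}\bar\tau_i-\sum_{i\in I(P)}\tau_i\Big),
\]
respectively. Then $G_w$ is a sum of distinct monomials with $|w|$ factors and coefficients $\pm1$. The sum of their $L^4$ norms is bounded, because $I(P)$ has bounded size and $\sum_id_i^2\le C$. By H\"older's inequality, \eqref{step} holds with $\eta=C\eta_m$.

Now let $|w|=k$, and expand $\E G_w^2$ into expectations of products of $2k$ factors. By construction, each factor $F_i$ or $\tau_i$ is close to an earlier factor of its monomial. So every cluster contains a factor $\bar\tau_i$. If some cluster has only one factor, the expectation vanishes by independence. A cluster with $s\ge2$ factors has total degree at least $s+1$ in the $d_i$. By \eqref{cluster}, its sum over positions is $O(\vartheta^{s-1})=O(\vartheta^{s/2})$. Multiplying over clusters gives $\E G_w^2\le C\vartheta^k$. Thus, for every $k$, Lemma \ref{Stein} applies with
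\begin{equation}\label{final}
\eta=C_k\big(\eta_m+(m/L)^{k/4}\big).
\end{equation}

Take $k=1$ and $m=\sqrt L$. Since $\E H_1(F)=\E H_2(F)=0$, Lemma \ref{Stein}(a) gives $\dTV(F,\N)\to0$. Together with Step 4 and the Cram\'er--Wold device, this proves (a).

\emph{Step 7: proof of (b).}
Let $\varphi=\psi$, and let $m$ be a power of $2$ with $2\le m\le L$. By \eqref{em} and the Cauchy--Schwarz inequality,
\[
\|(Z_m-Z_{m/2})(\phi1_{[im,(i+1)m)})\|_q\le C_q\,m^{1/2-K}d_i .
\]
Joint cumulants are multilinear, and those of block variables vanish unless the indices form one cluster. So \eqref{cluster} gives $\kappa_n(Z_1(\phi))=O(L^{1-n/2})$ and
\[
\big|\kappa_n(Z_m(\phi))-\kappa_n(Z_{m/2}(\phi))\big|\le C_n(m/L)^{n/2-1}m^{1/2-K}.
\]
Also, $\kappa_n(F)-\kappa_n(Z_L(\phi))=O(\|\phi\|_1e_L)=O(L^{1/2-K})$.

For $n=3,4$, the differences multiplied by $L^{n/2-1}$ are $O(m^{3/2-K})$. They are summable over dyadic $m$, uniformly in $L$. By \eqref{fixedm} and Step 4, $L^{n/2-1}\kappa_n(F)$ converges. For $n\ge5$, the differences are $O(L^{-3/2}m^{2-K})$, so $\kappa_n(F)=O(L^{-3/2})$.

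Finally, take $m=L^\rho$ in \eqref{final}, with $1/K'<\rho<1$, and choose $k>4/(1-\rho)$. Then $\eta=o(1/L)$. Lemma \ref{Stein}(b) with $\varepsilon=1/L$ and \eqref{D} complete the proof. \qed

\end{document}
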